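\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\z}{\zeta}

\begin{document}

\title[A short proof of trace class criteria]{A short proof of the trace class
criteria for Toeplitz operators on small Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Pel\'aez and R\"atty\"a that
describes, for $0<p<\infty$, the positive measures whose Toeplitz operator lies
in the Schatten class $\SSS_p(A^2_\om)$, where $\om$ is a radial doubling weight.
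Sufficiency is obtained by comparison with a diagonal operator, and necessity is
deduced from sufficiency by counting eigenvalues. The only kernel estimate needed
is a lower bound on the diagonal. The proof also covers the associated Dirichlet
spaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\D$ be the unit disc, $\T$ its boundary and $dA=dx\,dy/\pi$. A radial weight
is an integrable function $\om(z)=\om(|z|)\ge0$ on $\D$ with
$\om(\D)=\int_\D\om\,dA>0$, and the Bergman space $A^2_\om$ is formed by the
analytic functions in $L^2(\om\,dA)$. Put $\wo(r)=\int_r^1\om(x)\,dx$. We write
$\om\in\DD$ if there is a constant $C_\om$ such that
    $$
    \wo(r)\le C_\om\,\wo\Big(\frac{1+r}{2}\Big),\quad 0\le r<1.
    $$
For these weights $A^2_\om$ is a Hilbert space with reproducing kernels
$B^\om_z$, and a positive Borel measure $\mu$ on $\D$ induces the Toeplitz
operator
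    $$
    \TT_\mu(f)(z)=\int_\D f(\z)\overline{B^\om_z(\z)}\,d\mu(\z).
    $$
A compact operator $T$ with singular values
$\lambda_1(T)\ge\lambda_2(T)\ge\cdots$ belongs to the Schatten class $\SSS_p$ if
$|T|_p^p=\sum_k\lambda_k(T)^p<\infty$.

Luecking~\cite{Lu87} determined when $\TT_\mu\in\SSS_p$ for the standard weights,
and Pel\'aez and R\"atty\"a~\cite{PR} did so for the whole class $\DD$. Their
answer involves the associated weight
    $$
    \om^\star(z)=\int_{|z|}^1\om(x)\,x\log\frac{x}{|z|}\,dx,\quad 0<|z|<1,
    $$
which comes from the Littlewood-Paley identity \cite[Theorem~4.2]{PRMem}
    \begin{equation}\label{LP}
    \|f\|^2_{A^2_\om}=\om(\D)|f(0)|^2+4\int_\D|f'|^2\om^\star\,dA.
    \end{equation}
By orthogonality, \eqref{LP} need only be checked on monomials, where it follows
from Fubini's theorem and $\int_0^xr^{2k-1}\log\frac xr\,dr=x^{2k}/(4k^2)$.

The statement requires a little more notation. Let
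$\vp_a(z)=(a-z)/(1-\overline az)$ and $\Delta(a,r)=\{z\in\D:|\vp_a(z)|<r\}$. Let
$\Upsilon$ be the set of half-open dyadic arcs of $\T$, with length normalized by
$|\T|=1$. The sets
    $$
    R(I)=\{r\xi:\ \xi\in I,\ 1-|I|\le r<1-|I|/2\},\quad I\in\Upsilon,
    $$
form a partition of $\D$. Put $z_\T=1/2$ and, for $I\ne\T$, put
$z_I=(1-|I|)\xi_I$, where $\xi_I$ is the midpoint of $I$. Finally, write
    $$
    W_I=\om^\star(z_I),\qquad a_I=a_I(\mu)=\frac{\mu(R(I))}{W_I},\qquad
    \widehat\mu_r(z)=\frac{\mu(\Delta(z,r))}{\om^\star(z)}.
    $$
Our purpose is to give a short proof of the main result of \cite{PR}.

\begin{theorem}[{\cite[Theorem~1]{PR}}]\label{main}
Let $0<p<\infty$ and $\om\in\DD$. For a positive Borel measure $\mu$ on $\D$,
the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\TT_\mu\in\SSS_p(A^2_\om)$;
\item[\rm(b)] $\sum_{I\in\Upsilon}a_I^p<\infty$;
\item[\rm(c)] $\widehat\mu_r\in L^p\big(\frac{dA}{(1-|z|)^2}\big)$ for some
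(equivalently, for every) $0<r<1$.
\end{enumerate}
Moreover, $|\TT_\mu|_p^p\asymp\sum_Ia_I^p$, with constants depending only on $p$
and $\om$.
\end{theorem}

In \cite{PR} the case $p\ge1$ is obtained by adapting the proof of
\cite[Theorem~6.11]{PRMem}. The case $p<1$ follows Luecking's scheme. It uses
sharp $L^p$-estimates for derivatives of reproducing kernels, a sampling theorem,
and a splitting into diagonal and off-diagonal parts along sparse subfamilies of
rectangles.

None of these tools appears below. To prove that (b) implies (a), we bound
$|f(z)|$ by the oscillations of $f$ on the rectangles along the segment $[0,z]$,
and each oscillation by local Taylor coefficients. This gives
$\TT_\mu\le CU^*DU$, where $U$ is bounded by \eqref{LP} and $D$ is an explicit
diagonal operator. The cases $p=\frac12$ and $p=2$ of this implication then yield
the next estimate, which contains the converse for all $p$ at once.

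\begin{theorem}\label{count}
For each $\om\in\DD$ there is $C=C(\om)>0$ such that, whenever $\mu$ is positive
and $\TT_\mu$ is compact on $A^2_\om$,
    $$
    \#\{I\in\Upsilon:a_I>\tau\}\le C\,\#\{k:\lambda_k(\TT_\mu)>\tau/C\},
    \quad\tau>0.
    $$
\end{theorem}

The closest earlier argument is that of El-Fallah and El~Ibbaoui
\cite[Sections~3 and~4]{EE}, who avoid Luecking's splitting for a different class
of weights; see \cite{COT} for several variables. They already normalize $\mu$
cell by cell, as we do in the proof of Theorem~\ref{count}, and they also pass
from traces to counting functions. Their proof rests on the bound
$\|\TT_\mu\|\lesssim\sup_Ia_I$, which fails in $\DD$. Indeed, if
$\wo(r)=1/\log\frac{e}{1-r}$, then $\mu=\sum_{I\ne\T}W_I\delta_{z_I}$ has
$a_I\le1$, but $\mu(\D)=\infty$ by Lemma~\ref{weights}(i) below. We replace that
bound by a comparison of three moments, in the manner of the Paley-Zygmund
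inequality.

Two other ideas used here are known. Summing oscillations along a dyadic tree is
familiar from the work of Arcozzi, Rochberg and Sawyer~\cite{ARS} on Carleson
measures. The geometric decay of the eigenvalues produced by a single cell is
classical, see \cite{Par,LR} and \cite[Lemma~4.3]{EE}, and local Taylor expansions
are used for the same purpose in \cite{COT,LLW}.

Theorems~\ref{main} and~\ref{count} are proved in Sections~\ref{S2}
and~\ref{S3}. In Section~\ref{S4} we obtain in the same way the extension to
Dirichlet spaces and complex measures given in \cite{PR}. The constants implicit
in $\lesssim$ and $\asymp$ may depend on $\om$ and on fixed parameters, but not
on measures, functions, points or arcs.

\section{Weights and reproducing kernels}\label{S2}

We start with two standard geometric facts. First, there is an absolute constant
$t\in(0,1)$, fixed from now on, such that
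    \begin{equation}\label{G1}
    \overline{R(I)}\subset\Delta(z_I,t^2),\quad I\in\Upsilon.
    \end{equation}
Second, for each fixed $s\in(0,1)$,
    \begin{equation}\label{G2}
    1-|z|\asymp|I|\ \text{ for }z\in\Delta(z_I,s),\qquad\text{and}\qquad
    \sum_{I\in\Upsilon}\chi_{\Delta(z_I,s)}\lesssim1.
    \end{equation}
Both come from $1-|\vp_a(z)|^2=(1-|a|^2)(1-|z|^2)/|1-\overline az|^2$ with
$a=z_I$. On $\overline{R(I)}$ the numbers $1-|z|$, $1-|z_I|$ and
$|1-\overline{z_I}z|$ are comparable to $|I|$, which gives \eqref{G1}. If
$z\in\Delta(z_I,s)$, the identity forces $|z-z_I|\lesssim|I|\asymp1-|z|$, and for
a given $z$ this leaves a bounded number of arcs.

The functions $e_k(z)=z^k/\|z^k\|_{A^2_\om}$, $k\ge0$, form an orthonormal basis
of $A^2_\om$, and so
    \begin{equation}\label{kernel}
    B^\om_z(\z)=\sum_{k=0}^\infty\overline{e_k(z)}\,e_k(\z).
    \end{equation}
The following well-known estimates are all we need about the weight and the
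kernel.

\begin{lemma}\label{weights}
Let $\om\in\DD$ and $0<s<1$. Then, for $I,J\in\Upsilon$:
\begin{enumerate}
\item[\rm(i)] $W_I\asymp|I|\,\wo(1-|I|)$, and hence
$W_I\lesssim\frac{|I|}{|J|}W_J$ if $I\subset J$;
\item[\rm(ii)] $W_I\lesssim\om^\star(z)\lesssim W_I/|z|$ for
$z\in\Delta(z_I,s)\setminus\{0\}$;
\item[\rm(iii)] $B^\om_z(z)\gtrsim1/W_I$ for $z\in R(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x-r\le x\log\frac xr\le\frac{1-r}{r}$ for $0<r\le x<1$, we have
    \begin{equation}\label{star}
    \frac{1-r}{2}\,\wo\Big(\frac{1+r}{2}\Big)\le\om^\star(r)
    \le\frac{1-r}{r}\,\wo(r).
    \end{equation}
By monotonicity and doubling, $\wo(r)\asymp\wo(r')$ whenever $1-r\asymp1-r'$.
As $|z_I|\ge\frac12$, (i) and (ii) follow from \eqref{star} and \eqref{G2}.

To prove (iii), let $1/|I|=N=2^n$ and $r_m=1-2^{-m}$. If $n=0$, the term $k=0$
in \eqref{kernel} suffices. If $n\ge1$ and $N\le k<2N$, then
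    $$
    \frac12\|z^k\|^2_{A^2_\om}\le\int_0^1r^{2N}\om(r)\,dr
    \le\wo(r_n)+\sum_{m=0}^{n-1}r_{m+1}^{2N}\,\wo(r_m)
    \le\wo(r_n)\Big(1+\sum_{d=1}^\infty C_\om^d\,e^{-2^d}\Big)\asymp NW_I,
    $$
while $|z|^{2k}\ge(1-1/N)^{4N}\ge4^{-4}$ on $R(I)$. Thus each of these $N$ values
of $k$ contributes at least a constant times $1/(NW_I)$ to
$B^\om_z(z)=\sum_k|e_k(z)|^2$.
\end{proof}

\section{Schatten class Toeplitz operators on Bergman spaces}\label{S3}

We first recall that $\TT_\mu$ is bounded if and only if the inclusion
$\iota:A^2_\om\to L^2(\mu)$ is bounded, and that in this case
    \begin{equation}\label{form}
    \langle\TT_\mu f,f\rangle_{A^2_\om}=\int_\D|f|^2\,d\mu,\quad f\in A^2_\om.
    \end{equation}
Indeed, if $\iota$ is bounded, then
$\iota^*\iota f(z)=\langle f,B_z^\om\rangle_{L^2(\mu)}=\TT_\mu f(z)$. Conversely,
suppose that $\TT_\mu$ is defined and bounded, at least on polynomials. Then
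$\mu(\D)=\om(\D)\TT_\mu(1)(0)<\infty$. For fixed $z$ the series \eqref{kernel}
converges uniformly in $\z\in\D$, so
$\TT_\mu f=\sum_k\langle f,e_k\rangle_{L^2(\mu)}e_k$ for each polynomial $f$.
This gives \eqref{form} for polynomials, and $\iota$ is bounded by Fatou's lemma.

We use two consequences of the min-max principle, see \cite[Chapter~1]{Zhu}. Let
$T$ be positive and compact. If $0\le S\le T$, then $S$ is compact and
$\lambda_k(S)\le\lambda_k(T)$ for all $k$. If $U$ is bounded, then
$\lambda_k(U^*TU)\le\|U\|^2\lambda_k(T)$ for all $k$.

The basic estimate is the following one.

\begin{theorem}\label{upper}
Let $0<p<\infty$, $\om\in\DD$, and let $\mu$ be a positive Borel measure on $\D$
with $\sum_Ia_I^p<\infty$. Then $\TT_\mu\in\SSS_p(A^2_\om)$ and
$|\TT_\mu|_p^p\lesssim\sum_Ia_I^p$.
\end{theorem}

Let us first see that Theorems~\ref{count} and~\ref{upper} give the main result.

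\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{upper} shows that (b) implies (a). Integrating the inequality of
Theorem~\ref{count} against $p\tau^{p-1}\,d\tau$ gives
$\sum_Ia_I^p\le C^{1+p}|\TT_\mu|_p^p$, so (a) implies (b).

The equivalence of (b) and (c) is a routine covering argument. We may use the
M\"obius invariant measure $d\sigma=dA/(1-|z|^2)^2$ in (c). Fix any $r\in(0,1)$.
By \eqref{G1}, there is $s=s(r)<1$ such that $\Delta(\z,r)\subset\Delta(z_I,s)$
for all $\z\in R(I)$. If $\Delta(z,r)$ meets $R(I)$, then $z\in\Delta(z_I,s)$.
Hence $\widehat\mu_r\lesssim\sum_Ia_I\chi_{\Delta(z_I,s)}$ by
Lemma~\ref{weights}(ii), and \eqref{G2} yields
$\int_\D\widehat\mu_r^{\,p}\,d\sigma\lesssim\sum_Ia_I^p$.

Conversely, by \eqref{G1} and M\"obius invariance, $R(I)$ is covered by at most
$M=M(r)$ discs of the form $\Delta(a,r/2)$, each of which meets $R(I)$. One of
them, say $\Delta_I$, satisfies $\mu(\Delta_I)\ge\mu(R(I))/M$. Since
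$|\vp_a(z)|$ is a metric, $\Delta_I\subset\Delta(z,r)$ for every $z\in\Delta_I$,
and in particular $\Delta_I\subset\Delta(z_I,s)$. Lemma~\ref{weights}(ii) now
gives $\widehat\mu_r\gtrsim a_I$ on $\Delta_I\setminus\Delta(0,r/4)$. These sets
have $\sigma$-measure at least $\sigma(\Delta(0,r/2))-\sigma(\Delta(0,r/4))>0$,
and have bounded overlap by \eqref{G2}. Therefore
$\sum_Ia_I^p\lesssim\int_\D\widehat\mu_r^{\,p}\,d\sigma$.
\end{proof}

The proof of Theorem~\ref{upper} requires a Hardy type inequality for sequences.
This is the only place where the size of $p$ matters. All sums over $I$ or $J$
run over dyadic arcs.

\begin{lemma}\label{tree}
Let $0<p<\infty$, $\e=\frac12\min\{1,\frac1p\}$ and $a_I\ge0$. Then
    $$
    b_J=\sum_{I\subset J}\Big(\frac{|I|}{|J|}\Big)^{1-\e}a_I
    \qquad\text{satisfies}\qquad\sum_Jb_J^p\lesssim\sum_Ia_I^p.
    $$
\end{lemma}

\begin{proof}
If $p\le1$, then $1-\e=\e$ and
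$b_J^p\le\sum_{I\subset J}(|I|/|J|)^{p\e}a_I^p$. If $p>1$, then
$1-\e=1+\e-\frac1p$. The weights $(|I|/|J|)^{1+\e}$, $I\subset J$, have total
mass $\sum_{d\ge0}2^{-d\e}$, so Jensen's inequality gives
$b_J^p\lesssim\sum_{I\subset J}(|I|/|J|)^{\e}a_I^p$. Now sum over $J$. In both
cases the coefficient of $a_I^p$ is bounded by a convergent geometric series,
because $I$ lies in just one dyadic arc of each larger length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
For $f\in A^2_\om$ and $J\in\Upsilon$, expand
    $$
    f(\vp_{z_J}(tu))=f(z_J)+\sum_{k=1}^\infty c_{J,k}u^k,\quad u\in\D.
    $$
A change of variable gives
$\sum_kk|c_{J,k}|^2=\int_{\Delta(z_J,t)}|f'|^2\,dA$. Hence, by
Lemma~\ref{weights}(ii), \eqref{G2} and \eqref{LP},
    $$
    |f(0)|^2+\sum_J\sum_{k\ge1}W_J|c_{J,k}|^2
    \lesssim|f(0)|^2+\int_\D|f'|^2\om^\star\,dA\asymp\|f\|_{A^2_\om}^2.
    $$
In other words, $Uf=\big(f(0),(W_J^{1/2}c_{J,k})_{J\in\Upsilon,\,k\ge1}\big)$
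defines a bounded linear operator from $A^2_\om$ to $\ell^2$.

Let $O_J=\max\{|f(z)-f(\z)|:z,\z\in\overline{R(J)}\}$. By \eqref{G1}, every point
of $\overline{R(J)}$ is of the form $\vp_{z_J}(tu)$ with $|u|<t$, and so
    \begin{equation}\label{osc}
    O_J^2\le\Big(2\sum_{k\ge1}t^k|c_{J,k}|\Big)^2
    \lesssim\sum_{k\ge1}t^k|c_{J,k}|^2.
    \end{equation}
If $z\in R(I)$, then $[0,z]$ splits into consecutive segments, one in each
$\overline{R(J)}$ with $J\supset I$. Let $\e$ and $b_J$ be as in
Lemma~\ref{tree}. The Cauchy-Schwarz inequality gives
    $$
    |f(z)|^2\le\Big(|f(0)|+\sum_{J\supset I}O_J\Big)^2
    \lesssim|f(0)|^2+\sum_{J\supset I}\Big(\frac{|I|}{|J|}\Big)^{-\e}O_J^2,
    \quad z\in R(I).
    $$
By Lemma~\ref{weights}(i), $\mu(R(I))=a_IW_I\lesssim\frac{|I|}{|J|}a_IW_J$ for
$J\supset I$, and in particular $\mu(\D)\lesssim b_\T$. Integrating the last
display over $R(I)$, summing over $I$ and using \eqref{osc}, we obtain
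    \begin{equation*}
    \begin{split}
    \int_\D|f|^2\,d\mu&\lesssim b_\T|f(0)|^2+\sum_Jb_JW_JO_J^2\\
    &\lesssim b_\T|f(0)|^2+\sum_J\sum_{k\ge1}t^kb_J\,W_J|c_{J,k}|^2
    =\langle DUf,Uf\rangle_{\ell^2},
    \end{split}
    \end{equation*}
where $D$ is the diagonal operator with entries $b_\T$ and $t^kb_J$. By
Lemma~\ref{tree},
    $$
    |D|_p^p=b_\T^p+\frac{t^p}{1-t^p}\sum_Jb_J^p\lesssim\sum_Ia_I^p<\infty.
    $$
Thus $\iota$ is bounded, and \eqref{form} gives $0\le\TT_\mu\le CU^*DU$. It
follows that $\TT_\mu$ is compact and $|\TT_\mu|_p\le C\|U\|^2|D|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Since $\TT_\mu$ is bounded, $\mu$ is finite. Let $E$ be a set of $N<\infty$ arcs
with $a_I>\tau$, and put
    $$
    \nu=\sum_{I\in E}a_I^{-1}\chi_{R(I)}\,\mu.
    $$
Then $\tau\nu\le\mu$, and $a_I(\nu)$ equals $1$ for $I\in E$ and $0$ otherwise.
By Theorem~\ref{upper} with $p=\frac12$ and $p=2$, the numbers
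$x_k=\lambda_k(\TT_\nu)$ satisfy
    $$
    \sum_k\big(x_k^{1/2}+x_k^2\big)\le C_1N.
    $$
On the other hand, computing the trace by \eqref{form} and applying
Lemma~\ref{weights}(iii), we get
    $$
    \sum_kx_k=\sum_{j=0}^\infty\int_\D|e_j|^2\,d\nu
    =\int_\D B_z^\om(z)\,d\nu(z)\ge c_1N.
    $$
Here $0<c_1\le C_1$ depend only on $\om$. Put $\delta=c_1/(2C_1)$. Considering
separately $x\le\delta^2$, $x\ge1/\delta$ and the values in between, we see that
    \begin{equation}\label{three}
    x\le\delta\big(x^{1/2}+x^2\big)+\delta^{-1}\chi_{(\delta^2,\infty)}(x),
    \quad x\ge0.
    \end{equation}
Summing over $x=x_k$ gives
$c_1N\le\frac12c_1N+\delta^{-1}\#\{k:x_k>\delta^2\}$. Finally,
$\tau\TT_\nu\le\TT_\mu$ by \eqref{form}, so $\tau x_k\le\lambda_k(\TT_\mu)$ and
    $$
    N\le\frac{2}{c_1\delta}\,\#\{k:\lambda_k(\TT_\mu)>\delta^2\tau\}.
    $$
As $E$ was arbitrary, the theorem follows.
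\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Schatten class Toeplitz operators on Dirichlet spaces}\label{S4}

Let $\om\in\DD$, $-\infty<\alpha<1$ and $v(z)=(1-|z|)^{-\alpha}\om^\star(z)$. The
space $H_\alpha(\om^\star)$ of \cite{PR} is the Hilbert space of analytic
functions on $\D$ with norm given by
    $$
    \|f\|^2=v(\D)|f(0)|^2+\int_\D|f'|^2v\,dA.
    $$
Let $K_z$ be its reproducing kernels, and let
$T_\mu(f)(z)=\int_\D f\,\overline{K_z}\,d\mu$. In this section $W_I$, $a_I$ and
$\widehat\mu_r$ are defined with $v$ in place of $\om^\star$.

\begin{theorem}[{\cite[Theorems~7 and~8]{PR}}]\label{dirichlet}
Let $0<p<\infty$, $\om\in\DD$, $\alpha<1$ and $p\alpha<1$. Then
Theorem~\ref{main} holds for $T_\mu$ on $H_\alpha(\om^\star)$, with constants
depending also on $\alpha$. Moreover, if $\mu$ is a complex Borel measure with
$\sum_Ia_I(|\mu|)^p<\infty$, then $T_\mu\in\SSS_p(H_\alpha(\om^\star))$ and
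$|T_\mu|_p^p\lesssim\sum_Ia_I(|\mu|)^p$.
\end{theorem}

\begin{proof}
The normalized monomials are again an orthonormal basis, so \eqref{kernel} and
\eqref{form} remain valid, and the definition of the norm takes the place of
\eqref{LP}. Three changes are needed.

First, Lemma~\ref{weights}(i) becomes $W_I\asymp|I|^{1-\alpha}\wo(1-|I|)$, so
$W_I\lesssim(|I|/|J|)^{1-\alpha}W_J$ for $I\subset J$. Part (ii) holds for $v$ by
\eqref{G2}. For (iii), let $1/|I|=N=2^n\ge2$ and $N\le k<2N$. By \eqref{star} and
the same splitting of $[0,1)$ as before,
    \begin{equation*}
    \begin{split}
    \|z^k\|^2=2k^2\int_0^1r^{2k-1}v(r)\,dr
    &\le8N^2\int_0^1r^N(1-r)^{1-\alpha}\wo(r)\,dr\\
    &\le8N^\alpha\,\wo(r_n)
    \Big(1+\sum_{d=1}^\infty(2^{2-\alpha}C_\om)^d\,e^{-2^{d-1}}\Big)\asymp NW_I,
    \end{split}
    \end{equation*}
and $K_z(z)\gtrsim1/W_I$ on $R(I)$ follows as in Lemma~\ref{weights}.

Second, take
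    $$
    \e=\frac12\Big(\min\Big\{1,\frac1p\Big\}-\alpha\Big)>0,\qquad
    b_J=\sum_{I\subset J}\Big(\frac{|I|}{|J|}\Big)^{1-\alpha-\e}a_I.
    $$
The exponent $1-\alpha-\e$ equals $\e$ if $p\le1$, and $1+\e-\frac1p$ if $p>1$.
Hence the proofs of Lemma~\ref{tree} and Theorem~\ref{upper} apply.

Third, in the proof of Theorem~\ref{count} replace the exponent $2$ by some $q>1$
with $q\alpha<1$, and \eqref{three} by
    $$
    x\le\delta\big(x^{1/2}+x^q\big)
    +\delta^{-1/(q-1)}\chi_{(\delta^2,\infty)}(x),\quad x\ge0.
    $$
The assertion for positive measures now follows exactly as Theorem~\ref{main}
did.

If $\mu$ is complex, write $d\mu=h\,d|\mu|$ with $|h|=1$. Then
$T_\mu=\iota^*M_h\iota$, where $\iota$ is the inclusion into $L^2(|\mu|)$ and
$M_h$ is multiplication by $h$. H\"older's inequality
$|ST|_p\le|S|_{2p}|T|_{2p}$ gives
$|T_\mu|_p\le|\iota|_{2p}^2=|T_{|\mu|}|_p$, and the last assertion follows.
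\end{proof}

\end{document}
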